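\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb R^d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Degenerate Hessian equations]{Sharp conditions for interior regularity in the Dirichlet problem for degenerate Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove interior $C^{1,1}$-regularity for concave, homogeneous, degenerate real and complex Hessian equations with $C^{1,1}$ boundary data in domains of class $C^{2,\mathrm{Dini}}$. For the real $k$-Hessian equation, the right-hand side only needs to have a $C^{1,1}$ root of order $k-1$. The condition on the domain is sharp in the H\"older scale: in a $C^{1,1}$ strictly pseudoconvex domain, the solution of the homogeneous complex Monge-Amp\`ere equation can fail to be differentiable. We also show that the symmetry of the operator cannot be dropped, even in a real analytic domain.
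\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Settings and background}
Let $D$ be a bounded domain in $\Rd$, $d\ge2$. The subject of this paper is the Dirichlet problem
\begin{equation}\label{dp}
\left\{\begin{array}{rcll}
F(u_{xx})&=&f&\text{in }D\\
u_{xx}&\in&\overline\Gamma&\text{in }D\\
u&=&\varphi&\text{on }\partial D,
\end{array}\right.
\end{equation}
where $f\ge0$ and $F$ is concave and $1$-homogeneous on a convex elliptic cone $\Gamma$ of symmetric matrices. Complex Hessian equations take this form when $\mathbb C^n$ is identified with $\mathbb R^{2n}$. The equation may degenerate, and in general its solutions are no better than $C^{1,1}$.

Regularity up to the boundary is known when $\partial D$ and $\varphi$ are $C^{3,1}$. The general theorem is due to Krylov \cite{K89}; see also Ivochkina, Trudinger and Wang \cite{ITW}. For the real $k$-Hessian equation it covers $\sigma_k(u_{xx})=g^k$ with $0\le g\in C^{1,1}$. The wider class of right-hand sides $g^{k-1}$ was treated by Guan, Trudinger and Wang \cite{GTW} for $k=d$, by Dong \cite{Do} for $\varphi=0$ under a gradient condition on $g$, by Lyu \cite{Ly} for $k=2$, and very recently by Jiao, Wang, Yan and Yin \cite{JWYY} for all $k$. The exponent $k-1$ is sharp \cite{Wa,DPZ}.

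If $\varphi$ is only $C^{1,1}$, the second derivatives can blow up at $\partial D$, and one asks for interior regularity. In a ball this was proved by Bedford and Taylor \cite{BT} for the complex Monge-Amp\`ere equation and by Trudinger \cite{Tr} for real Hessian equations. For the real Monge-Amp\`ere equation in uniformly convex $C^{1,1}$ domains, it was proved by Trudinger and Urbas \cite{TU} when $f=0$, and by B{\l}ocki \cite{Bl} for right-hand sides $g^{d-1}$ with $g>0$ near $\partial D$.

The most general result we know is that of Zhou \cite[Theorems 5.1 and 6.1]{Z3}, which rests on \cite{K93,Z1,Z2}. For $F$ invariant under the orthogonal or the unitary group, it gives interior $C^{1,1}$-regularity when $\varphi,f\in C^{1,1}$. (In the real case, $f$ may be just Lipschitz and quasi-convex.) The constants depend on the $C^3$ norm of the boundary. This leaves three questions. Is a $C^{1,1}$ boundary enough, as in \cite{TU}? Is the exponent $k-1$ allowed? Is the symmetry of $F$ needed?

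\subsection{Main results}
In Theorem \ref{main}, $F$ is invariant under any closed group of orthogonal matrices that is transitive on the sphere. The domain is strictly $\Gamma$-convex and of class $C^{2,\mathrm{Dini}}$, for instance $C^{2,\alpha}$ with any $\alpha>0$. We prove the following for the solution $v$.
\begin{itemize}
\item The regularity statements and derivative estimates of \cite[Theorems 5.1 and 6.1]{Z3} hold. In particular, $v\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$ if $\varphi\in C^{1,1}$ and $f$ is Lipschitz and quasi-convex.
\item The same conclusion holds for the real equation $\sigma_k(u_{xx})=g^{k-1}$, $2\le k\le d$, with any $\varphi\in C^{1,1}$ and $0\le g\in C^{1,1}(\bar D)$.
\end{itemize}
Two counterexamples answer the other two questions.
\begin{itemize}
\item A $C^{1,1}$ boundary is not enough. For the homogeneous complex Monge-Amp\`ere equation in high dimension, $v$ need not even be differentiable (Theorem \ref{rough}).
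\item Without symmetry, interior $C^{1,1}$-regularity fails in a real analytic domain in $\mathbb R^3$, with $f$ a positive polynomial (Theorem \ref{nosym}).
\end{itemize}
We do not settle the case of $C^2$ boundaries without the Dini condition, the case of general orthogonally invariant $F$ in $C^{1,1}$ domains, or the exponent $k-1$ for complex equations.

The idea of moving the direction of differentiation by dilations and rotations, and of comparing with a barrier in the variables $(x,\xi)$, comes from Krylov \cite{K93} and Zhou \cite{Z1}. We use it in a maximum principle argument, and differentiate the equation along rotations as in \cite{CNS,ITW}. The new ingredient is a single barrier on all of $D$, in which the normal field is smoothed at the scale $\operatorname{dist}(x,\partial D)^{1/2}$. That a large Hessian compensates for a rougher right-hand side is familiar from \cite{GTW,Do}.

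\subsection{Brief outline of the paper}
Section \ref{s2} contains the main theorem and its proof, and Section \ref{s3} applies it to specific equations. Sections \ref{s4} and \ref{s5} contain the counterexamples.

\subsection{Notation}
We write $\mathbb S^d$ for the symmetric $d\times d$ matrices, $M^*$ for the transpose and $|M|$ for the Euclidean norm. The gradient and Hessian of $u$ are $u_x$ and $u_{xx}$, and
$$u_{(\xi)}=u_x\cdot\xi,\qquad u_{(\xi)(\eta)}=u_{xx}\xi\cdot\eta.$$
For a symmetric bilinear form we abbreviate $S(\xi,\xi)$ to $S(\xi)$. A function $f$ is quasi-convex if $f_{xx}\ge-KI$ in the sense of distributions for some $K$. A function is $C^{2,\mathrm{Dini}}$ if its Hessian has an increasing concave modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$.

\section{Real and complex Hessian equations in $C^{2,\mathrm{Dini}}$ domains}\label{s2}

\subsection{Assumptions and theorems}

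\begin{assumption}[Structure]\label{a1}
$\Gamma\ne\mathbb S^d$ is an open convex cone containing the positive definite matrices. The function $F$ is continuous, concave and positively $1$-homogeneous on $\overline\Gamma$, positive in $\Gamma$, and zero on $\partial\Gamma$.
\end{assumption}

\begin{assumption}[Symmetry]\label{a2}
$\Gamma$ and $F$ are invariant under $M\mapsto O^*MO$ for all $O$ in a closed group $\cG$ of orthogonal matrices that acts transitively on the unit sphere.
\end{assumption}

\begin{assumption}[Domain]\label{a3}
$\partial D$ is $C^{2,\mathrm{Dini}}$ and strictly $\Gamma$-convex. That is, at each boundary point $\mathrm{II}+t\,\vec n\vec n^*\in\Gamma$ for large $t$, where $\mathrm{II}$ is the second fundamental form for the inner normal $\vec n$.
\end{assumption}

Assumption \ref{a3} provides a global barrier $\psi\in C^{2,\mathrm{Dini}}(\Rd)$, constant outside a compact set, such that
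$$D=\{\psi>0\},\qquad \psi_x\ne0\ \text{on }\partial D,\qquad -\psi_{xx}\in\Gamma\ \text{on }\bar D.$$
Indeed, the construction in \cite[Theorem 5.12]{HL} preserves this class. If $\rho$ is a defining function, negative in $D$, then for large $t$ the Hessian of $\rho+t\rho^2$ lies in $\Gamma$ near $\partial D$. One glues this function to $\epsilon^2|x|^2-\epsilon$ by a regularized maximum and changes the sign.

Following \cite{K95,Z3}, we write \eqref{dp} as a Bellman equation. For $M\in\mathbb S^d$ and $c\in\mathbb R$ put
$$\cH(M,c)=\max\{t:\ M-tI\in\overline\Gamma,\ F(M-tI)\ge c\}.$$
This is finite because $I\in\Gamma$ and $-I\notin\overline\Gamma$. It is concave, $1$-homogeneous and nondecreasing in $M$, and $\cH(M+tI,c)=\cH(M,c)+t$. For $c\ge0$, we have $\cH(M,c)=0$ if and only if $M\in\overline\Gamma$ and $F(M)=c$.

For $f,\varphi\in C(\bar D)$ with $f\ge0$, \emph{the solution} of \eqref{dp} means the viscosity solution $v\in C(\bar D)$ of $\cH(v_{xx},f)=0$ with boundary values $\varphi$. Adding $\epsilon|x|^2$ makes a subsolution strict, so the comparison principle holds \cite{CIL}. Perron's method, with barriers made from $\psi$, gives existence. Neither fact uses symmetry. In the setting of \cite{Z3}, $v$ is the probabilistic solution studied there. Put
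$$b(x,\xi)=|\xi|^2+\frac{\psi_{(\xi)}^2}{\psi}.$$

\begin{theorem}\label{main}
Let Assumptions \ref{a1}--\ref{a3} hold and let $f\ge0$.

\textup{(i)} If $f,\varphi\in C^{0,1}(\bar D)$, then $v\in C^{0,1}_{loc}(D)$, and for a.e. $x\in D$,
\begin{equation}\label{first}
v_{(\xi)}^2\le Nb(x,\xi),\quad\forall\xi\in\Rd.
\end{equation}

\textup{(ii)} If $\varphi\in C^{1,1}(\bar D)$ and $f\in C^{0,1}(\bar D)$ is quasi-convex, then $v\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$, and for a.e. $x\in D$,
\begin{equation}\label{second}
-N\frac{|\xi|^2}{\psi}\le v_{(\xi)(\xi)}\le Nb(x,\xi),\quad\forall\xi\in\Rd.
\end{equation}
It is the only function in this class that has boundary values $\varphi$ and satisfies \eqref{dp} a.e.

\textup{(iii)} Suppose that for some $p\in(1,2]$ and $c_0>0$,
\begin{equation}\label{growth}
F(M+tI)^p\ge c_0\,t\,|M|^{p-1},\quad\forall M\in\overline\Gamma,\ t\ge0.
\end{equation}
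Then the conclusions of \textup{(ii)} hold whenever $\varphi,f^p\in C^{1,1}(\bar D)$.

The constant $N$ depends only on $F$, $\cG$, $\psi$ and the norms and constants in the respective hypotheses. It involves no derivatives of $\psi$ beyond $\psi_{xx}$ and its modulus of continuity.
\end{theorem}

\subsection{A barrier for directional derivatives}
By concavity and homogeneity,
$$\cH(M,c)=\min_{(a,h)\in\cA}\{\tr(aM)-hc\},$$
where $\cA$ is the compact convex set of all $(a,h)$ for which the linear function in braces majorizes $\cH$. We have $\cH(\pm I,0)=\pm1$, and $\cH(M,c)\ge0$ if $M\in\overline\Gamma$ and $c\le F(M)$. Hence each $(a,h)\in\cA$ satisfies
\begin{equation}\label{dual}
a\ge0,\qquad \tr a=1,\qquad h\ge0,\qquad \tr(aM)\ge hF(M)\ \text{on }\overline\Gamma.
\end{equation}
By transitivity the $\cG$-average of $a$ is $I/d$, so $(I/d,h)\in\cA$ as well.

After multiplying $\psi$ by a constant, we may assume that for some $\delta_0>0$,
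\begin{equation}\label{norm}
\tr(a\psi_{xx})<-100\ \text{on }\bar D\ \text{for all }(a,h)\in\cA,\qquad
|\psi_x|>1\ \text{on }\bar D\cap\{\psi\le\delta_0\}.
\end{equation}
We may also assume that the modulus $\omega$ of $\psi_{xx}$ satisfies $\omega(t)\ge t$.

Given $(a,h)\in\cA$, write $a=\sum_k\sigma_k\sigma_k^*$, so that $\sum_k|\sigma_k|^2=1$. Put
$$Lw=\tr(aw_{xx})=\sum_kw_{(\sigma_k)(\sigma_k)}.$$
Expressions such as $w_{(\sigma)}$ and $B(\xi,\sigma)$ denote vectors indexed by $k$. Let $\mathfrak g$ be the Lie algebra of $\cG$.

\begin{lemma}\label{barrier}
There is a $C^2$ field $B$ of symmetric bilinear forms on $D$, with $N^{-1}b(x,\xi)\le B(\xi)\le Nb(x,\xi)$, that has the following property. For every $x\in D$ and unit vector $\xi$ there is a matrix
$$A=\lambda I+P,\qquad \lambda\in\mathbb R,\quad P\in\mathfrak g,\quad |P|\le N,$$
such that the vector field $X(y)=\xi+A(y-x)$ satisfies, at $y=x$ and for every $(a,h)\in\cA$,
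\begin{equation}\label{LB}
L[B(X)]\le-N^{-1}\big(b(x,\xi)+|A|^2\big)+N\psi\,|B(\xi,\sigma)|^2.
\end{equation}
Here $N$ depends only on $d$, $\cG$, $\delta_0$, $\omega$ and the $C^2$ norm of $\psi$.
\end{lemma}

\begin{proof}
We shall choose a large $\Lambda\ge1$, then a small $\delta\le\min(\delta_0,1)$, then a small $\eta\le1$. Constants $C$ do not depend on these three numbers. Put $e(t)=\omega(\sqrt t)$. Then $e(t)\ge\sqrt t$, the ratio $e(t)/\sqrt t$ is nonincreasing, and $\int_0^1e(t)\,dt/t<\infty$. When functions of one variable appear in formulas on $D$, they are evaluated at $\psi$. Write
$$\theta=\psi_{(\sigma)},\qquad \ell=-L\psi>100,\qquad T=1+|\theta|^2/\psi.$$

\emph{Step 1. The smoothed normal.} Let $\zeta$ be a radial mollifier supported in the unit ball, and set
$$\mathcal N(y,s)=s^{-d/2}\int\psi_x(z)\,\zeta\Big(\frac{y-z}{\sqrt s}\Big)dz,\qquad \nu(y)=\mathcal N(y,\psi(y)).$$
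The mollification reproduces the affine Taylor polynomial of $\psi_x$ at $x$. On the ball of radius $\sqrt{\psi(x)}$ about $x$, the Taylor remainder is at most $Ce\sqrt\psi$. Each derivative of the kernel in $y$ costs a factor $C\psi^{-1/2}$, and each derivative in $s$ costs $C\psi^{-1}$. The chain rule therefore gives
\begin{equation}\label{nu}
|\nu-\psi_x|\le Ce\sqrt\psi,\qquad
|\nu_{(\sigma)}-\psi_{xx}\sigma|\le Ce\sqrt T,\qquad
|L\nu|\le \frac{CeT}{\sqrt\psi}.
\end{equation}

\emph{Step 2. Definition of $B$.} Let $0\le\kappa\le1$ be continuous, equal to $1$ on $[0,2\delta]$ and to $0$ on $[3\delta,\infty)$. Define
$$V(t)=\Lambda\int_0^\infty\min(s,t)\,\kappa(s)\,e(s)\frac{s+\eta}{s^2}\,ds,$$
$$\mu=t+\eta+V,\qquad \chi=t+\eta-V,\qquad \beta(t)=\int_0^t\frac{ds}{\chi(s)},$$
and
$$B(\xi)=\mu(\psi)|\xi|^2+\frac{(\nu\cdot\xi)^2}{\beta(\psi)}.$$
Take $\delta$ so small that $e(\delta)\le1$ and $\Lambda\int_0^{3\delta}e(s)\,ds/s\le1/2$. Since $\min(s,t)(s+\eta)\le s(t+\eta)$, we get $V\le(t+\eta)/2$. Thus
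\begin{equation}\label{size}
\frac{t+\eta}2\le\chi\le t+\eta\le\mu\le3\chi,\qquad
\frac t{2\chi}\le\log\Big(1+\frac t\eta\Big)\le\beta\le\frac{2t}\eta.
\end{equation}
With \eqref{nu}, this shows that $B$ is comparable to $b$ once $\eta$ is fixed.

We have $\mu'\ge1$, $\mu''\le0$ and $\chi'=2-\mu'$ everywhere. For $t\le\delta$,
\begin{equation}\label{mu}
|\mu''|=\Lambda e\,\frac{t+\eta}{t^2},\qquad
\Lambda e\,\frac{t+\eta}{2t}\le\mu'\le4\sqrt\delta\,|\mu''|.
\end{equation}
The lower bound for $\mu'$ comes from integrating $|\mu''|$ over $[t,2t]$. For the upper bound, note that $e(s)(s+\eta)/s^2$ is nonincreasing, so that $V'\le3\delta|\mu''|$, and that $|\mu''|\ge\delta^{-1/2}$.

\emph{Step 3. The region $\psi\le\delta$.} Here $|\nu|\ge1/2$ if $\delta$ is small. Transitivity gives $\mathfrak g\nu=\nu^\perp$, so there is $A_0\in\mathbb RI+\mathfrak g$ with
$$A_0^*\nu=-\psi_{xx}\xi,\qquad |A_0|\le C.$$
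Put $q=\nu\cdot X$ and choose
$$A=rI+A_0,\qquad r=\frac{\nu\cdot\xi}{\beta\chi}\Big|_{x}.$$
At $x$ we have
$$q_{(\sigma_k)}=\nu_{(\sigma_k)}\cdot\xi+\nu\cdot A\sigma_k,\qquad
Lq=L\nu\cdot\xi+2\sum_k\nu_{(\sigma_k)}\cdot A\sigma_k.$$
Hence \eqref{nu} and $e\ge\sqrt\psi$ give
$$|q_{(\sigma)}-r\theta|\le Ce\big(\sqrt T+\sqrt\psi\,|r|\big),\qquad
|Lq+2r\ell|\le CeT\big(\psi^{-1/2}+|r|\big).$$
Let $R=e\chi T(\psi^{-1}+r^2)$, and note that $R\ge\chi$. Using $q/\beta=r\chi$ and $1/\beta\le2\chi/\psi$, we obtain
\begin{align*}
L(q^2/\beta)&=\frac2\beta|q_{(\sigma)}-r\theta|^2+2r\chi Lq+r^2\big(\chi\ell+\chi'|\theta|^2\big)\\
&\le-3\ell\chi r^2+(2-\mu')r^2|\theta|^2+CR.
\end{align*}
For the other part of $B$,
\begin{align*}
L(\mu|X|^2)&\le-\ell\mu'+\mu''|\theta|^2+4\mu'|\theta|(|r|+C)+2\mu(|r|+C)^2\\
&\le-(\ell-17)\mu'+(\mu''+C\mu')|\theta|^2+\tfrac14\mu'r^2|\theta|^2+12\chi r^2+CR.
\end{align*}
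By \eqref{size} and \eqref{mu},
$$R\le\frac2\Lambda\big(\mu'+|\mu''||\theta|^2+\mu'r^2|\theta|^2\big)+e\chi r^2.$$
Choose $\Lambda$ large, and then $\delta$ so small that $Ce(\delta)\le1$ and $C\mu'\le|\mu''|/2$. Adding the two estimates gives
\begin{equation}\label{sum}
L[B(X)]\le-(\ell-18)\mu'-(3\ell-13)\chi r^2+(2-\mu'/2)\,r^2|\theta|^2.
\end{equation}

If $\mu'\ge4$, the last term is nonpositive. If $\mu'<4$, then \eqref{mu} forces $\psi\ge\eta^2/64$. In that case we use $B(\xi,\sigma)=\mu\,\xi\cdot\sigma+r\chi\,\nu\cdot\sigma$, which gives
$$|r||\theta|\le\chi^{-1}|B(\xi,\sigma)|+3+Ce\sqrt\psi\,|r|.$$
For small $\delta$ it follows that
$$2r^2|\theta|^2\le6\chi^{-2}|B(\xi,\sigma)|^2+54+\chi r^2.$$
Since $\ell>100$, in both cases
$$L[B(X)]\le-1-\chi r^2+C\eta^{-4}\psi|B(\xi,\sigma)|^2.$$
For fixed $\eta$ this implies \eqref{LB}, because $B(\xi)=\mu+\beta\chi^2r^2$ and hence $b+|A|^2\le N(1+\chi r^2)$.

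\emph{Step 4. The region $\psi>\delta$.} Take $A=0$. Then $L[\mu(\psi)]\le-100$. In this region $\nu$, its first two derivatives, $\beta'$ and $\beta''$ are bounded independently of $\eta$. On the other hand, $\beta\ge\log(1+\delta/\eta)$. For small $\eta$ we therefore have $L[(\nu\cdot\xi)^2/\beta]\le1$. Since $b\le C/\delta$ here, \eqref{LB} follows.
\end{proof}

The weight $b$ also appears in the following version of Glaeser's inequality. It needs no nonnegative extension of $g$ beyond $D$.

\begin{lemma}\label{glaeser}
If $0\le g\in C^2(\bar D)$, then $g_{(\xi)}^2\le Ng\,b(x,\xi)$ in $D$, where $N$ depends only on $\delta_0$ and the $C^2$ norms of $g$ and $\psi$.
\end{lemma}

\begin{proof}
Normalize $b(x,\xi)=1$ and let $\gamma(t)=x+t\xi+Kt^2\psi_x(x)$. Choose $K$ large and then $t_0$ small. If $\psi(x)\le\delta_0$, Taylor's formula gives
$$\psi(\gamma(t))\ge\psi(x)-|t|\sqrt{\psi(x)}+t^2>0,\qquad |t|\le t_0.$$
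If $\psi(x)>\delta_0$, the curve stays in $D$ because $t_0$ is small. Thus $g\circ\gamma$ is nonnegative and bounded in $C^2[-t_0,t_0]$, so $|g_{(\xi)}|\le g/t+Nt$ for $0<t\le t_0$. Now minimize in $t$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Step 1. Approximation]\renewcommand{\qedsymbol}{}
Let $\psi^j$ be a sufficiently fine mollification of $\psi-1/j$. For large $j$, the sets $D_j=\{\psi^j>0\}\Subset D$ are smooth and exhaust $D$. Moreover $\psi^j$ satisfies \eqref{norm} and has the same modulus $\omega$, so both lemmas hold in $D_j$ with uniform constants. Mollify $\varphi$ and $f$ on $\bar D_j$. In case (iii), mollify $g=f^p$ instead of $f$ and add $1/j$. We omit the index $j$ until Step 6.

Let $\cH_\epsilon$ be the mollification of $\cH$ in $(M,c)$ by a radial kernel at scale $\epsilon=1/j$. It is concave and $\cG$-invariant. Its gradient at $(M,c)$ is $(a_0,-h)$ for some $(a_0,h)\in\cA$. The Lipschitz bound and Euler's identity for $\cH$ give
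\begin{equation}\label{euler}
|\cH_\epsilon-\cH|\le N\epsilon,\qquad |\tr(a_0M)-hc-\cH_\epsilon(M,c)|\le N\epsilon.
\end{equation}
Put $\widetilde M=(1-\epsilon)M+\epsilon(\tr M/d)I$. The problem
$$\cH_\epsilon(\widetilde{u_{xx}},f)=0\ \text{in }D,\qquad u=\varphi\ \text{on }\partial D$$
is smooth, concave and uniformly elliptic. By the Evans--Krylov theory \cite{K83,Sa} and Schauder estimates, it has a solution $u\in C^\infty(\bar D)$.

The linearized operator $L$ has coefficients $a=\widetilde{a_0}$, and $(a,h)\in\cA$ because $(I/d,h)\in\cA$. By \eqref{euler}, $|Lu-hf|\le N\epsilon$. In particular $|Lu|\le N$, and comparison with $\psi$ gives $|u|\le N$.
\end{proof}

\begin{proof}[Step 2. Differentiating the equation]\renewcommand{\qedsymbol}{}
For $P\in\mathfrak g$ let $M(t)=e^{-tP}u_{xx}(x+t\xi)e^{tP}$. Invariance gives $\cH_\epsilon(\widetilde{M(t)},f(x+t\xi))=0$. Differentiating once, first with $P=0$ and then with $\xi=0$, we get
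$$Lu_{(\xi)}=hf_{(\xi)},\qquad \sum_ku_{(\sigma_k)(P\sigma_k)}=0.$$
Differentiating twice and using concavity, we get
$$Lu_{(\xi)(\xi)}+\sum_k\big(4u_{(\xi)(\sigma_k)(P\sigma_k)}+2u_{(P\sigma_k)(P\sigma_k)}+2u_{(\sigma_k)(P^2\sigma_k)}\big)\ge hf_{(\xi)(\xi)}.$$
For $X(y)=\xi+(\lambda I+P)(y-x)$ it follows that, at $x$,
\begin{align}
L[u_x\cdot X]&=hf_{(\xi)}+2\lambda Lu,\label{d1}\\
L[u_{xx}X\cdot X]&\ge hf_{(\xi)(\xi)}+4\lambda hf_{(\xi)}+2\lambda^2Lu-2\sum_ku_{(\sigma_k)(P^2\sigma_k)}.\label{d2}
\end{align}
\end{proof}

\begin{proof}[Step 3. The maximum principle]\renewcommand{\qedsymbol}{}
Let $S$ be a smooth field of symmetric forms on $\bar D$. Let $m$ be the supremum of $S(\xi)/B(\xi)$ over $x\in D$ and $|\xi|=1$, and suppose $m\ge1$.

If a maximizing sequence approaches $\partial D$, then $B(\xi)$ stays bounded along it. Any limiting direction is therefore tangent, and
\begin{equation}\label{bdry}
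m\le N\max\{S(\xi):\ x\in\partial D,\ \xi\text{ a unit tangent vector}\}.
\end{equation}
Otherwise $m$ is attained at some $(x,\xi)$ with $x\in D$. Take $A$ and $X$ from Lemma \ref{barrier}. Since $S-mB\le0$ with equality at $(x,\xi)$, we have $S(\xi,\sigma)=mB(\xi,\sigma)$ and $L[S(X)]\le mL[B(X)]$ there. With $J=b(x,\xi)+|A|^2\ge1$, this gives
\begin{equation}\label{key}
L[S(X)]\le-\frac mN J+\frac{N\psi}m|S(\xi,\sigma)|^2.
\end{equation}
\end{proof}

\begin{proof}[Step 4. First derivatives in case \textup{(i)}]\renewcommand{\qedsymbol}{}
Take $S(\xi)=u_{(\xi)}^2+Ku^2|\xi|^2$, with $K$ to be chosen. For tangent $\xi$ we have $u_{(\xi)}=\varphi_{(\xi)}$, so \eqref{bdry} bounds $m$ in the first alternative.

At an interior maximum, $u_{(\xi)}^2\le Nmb$ and $\psi b\le N$. By \eqref{d1} and the product rule,
$$L[(u_x\cdot X)^2]\ge-N\sqrt m\,J,\qquad L[u^2|X|^2]\ge|u_{(\sigma)}|^2-NJ.$$
Also $\psi|S(\xi,\sigma)|^2\le Nm|u_{(\sigma)}|^2+NK^2$. So \eqref{key} yields
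$$(K-N)|u_{(\sigma)}|^2+\big(m/N-N\sqrt m-NK\big)J\le NK^2,$$
with $N$ independent of $K$. Taking $K=N$ bounds $m$, and $u$ satisfies \eqref{first}.
\end{proof}

\begin{proof}[Step 5. Second derivatives in cases \textup{(ii)} and \textup{(iii)}]\renewcommand{\qedsymbol}{}
We claim that $|f_x|\le N\psi^{-1/2}$ in $D$, and that
\begin{equation}\label{rhs}
h|f_x|\le N,\qquad hf_{(\xi)(\xi)}\ge-Nb(x,\xi)\qquad\text{wherever }|u_{xx}|\ge4.
\end{equation}
In case (ii) this is clear. In case (iii) we have $f=g^{1/p}$ with $g\ge\epsilon$. Lemma \ref{glaeser} and $p\le2$ give
$$|f_x|\le N\min(\psi^{-1/2},f^{1-p}),\qquad f_{(\xi)(\xi)}\ge-Nf^{1-p}\,b(x,\xi).$$
So it suffices to show that $h\le Nf^{p-1}$ where $|u_{xx}|\ge4$. By \eqref{euler}, the matrix $M=\widetilde{u_{xx}}+N\epsilon I$ lies in $\overline\Gamma$, and $|M|\ge1$ for small $\epsilon$. Put $t=(2f)^p/c_0$. Then \eqref{growth}, \eqref{dual} and \eqref{euler} give
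$$2hf\le hF(M+tI)\le\tr(a_0M)+t\le hf+N\epsilon+Nf^p.$$
Since $\epsilon\le f^p$, the claim follows.

Next, $|L(u-\varphi)|\le N$ gives $|u-\varphi|\le N\psi$. On $\partial D$ we thus have $u_x=\varphi_x+\gamma\psi_x$ with $|\gamma|\le N$, and for unit tangent $\xi$,
\begin{equation}\label{tang}
u_{(\xi)(\xi)}=\varphi_{(\xi)(\xi)}+\gamma\psi_{(\xi)(\xi)}\le N.
\end{equation}
Since $|Lu_x|\le N\psi^{-1/2}$ and $L\sqrt\psi\le-\psi^{-1/2}$, the maximum principle gives $|u_x|\le N$ in $D$.

Now take $S(\xi)=u_{(\xi)(\xi)}+|u_x|^2|\xi|^2$. In the first alternative of Step 3, \eqref{tang} bounds $m$. At an interior maximum with $m$ large we have $|u_{xx}|\ge4$, so \eqref{rhs} applies. Put $E=\sum_k|u_{xx}\sigma_k|^2$. By \eqref{d2}, the bound $|P|\le N$ and the product rule,
$$L[u_{xx}X\cdot X]\ge-NJ-N\sqrt E,\qquad L[|u_x|^2|X|^2]\ge2E-N-N|A|\sqrt E.$$
Also $|S(\xi,\sigma)|^2\le2E+N$. So \eqref{key} yields
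$$E-NJ\le-\frac mNJ+\frac Nm(E+1),$$
which is impossible for large $m$. Hence $u_{(\xi)(\xi)}\le Nb(x,\xi)$.
\end{proof}

\begin{proof}[Step 6. Passage to the limit]
In each case a subsequence of the solutions $u^j$ converges locally uniformly in $D$. The limit is a viscosity solution of $\cH(u_{xx},f)=0$. For any smooth $\hat\varphi$, the bound $|Lu^j|\le N$ gives
$$|u^j-\hat\varphi|\le\sup_{D_j}|\varphi^j-\hat\varphi|+N(\hat\varphi)\psi^j.$$
So the limit takes the boundary values $\varphi$ continuously, and it equals $v$. This proves (i).

In cases (ii) and (iii), $v\in C^{0,1}(\bar D)$ and the upper bound in \eqref{second} holds in the sense of distributions. Since $(I/d,h)\in\cA$ for some $h\ge0$, the function $v$ is subharmonic. Together with $v_{xx}\le(N/\psi)I$, this gives the lower bound in \eqref{second} and $v\in C^{1,1}_{loc}(D)$. Finally, a $C^{1,1}_{loc}$ function is a viscosity solution exactly when it satisfies the equation a.e. Uniqueness therefore follows from comparison.
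\end{proof}

\section{Examples of degenerate Hessian equations}\label{s3}

\subsection{Real, complex and quaternionic equations}
Taking for $\cG$ the orthogonal group, or the unitary group acting on $\mathbb R^{2n}$, we recover the settings of \cite[Sections 5 and 6]{Z3}. In the second case $F(u_{xx})$ is a function of $u_{z\bar z}$, and strict $\Gamma$-convexity is the corresponding pseudoconvexity condition. In particular, the interior regularity theorem of Bedford and Taylor holds in every $C^{2,\mathrm{Dini}}$ strictly pseudoconvex domain. The group $\mathrm{Sp}(n)$ acting on $\mathbb R^{4n}$ gives the quaternionic Hessian equations.

\subsection{Real equations defined by hyperbolic polynomials}
Let $H_m$ be an orthogonally invariant homogeneous polynomial of degree $m\ge2$ on $\mathbb S^d$ that is hyperbolic with respect to $I$. Thus $H_m(I)>0$ and
$$H_m(M+tI)=H_m(I)\prod_{i=1}^m\big(t+\lambda_i(M)\big)$$
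with real $\lambda_i(M)$. Suppose that its G{\aa}rding cone $\Gamma=\{\min_i\lambda_i>0\}$ contains the positive definite matrices. Then $F=H_m^{1/m}$ satisfies Assumptions \ref{a1} and \ref{a2}; see \cite[Section 2]{Z3}.

\begin{corollary}
Suppose that $\Gamma$ is not a half-space and that $D$ satisfies Assumption \ref{a3}. If $\varphi,g\in C^{1,1}(\bar D)$ and $g\ge0$, then the problem
$$H_m(u_{xx})=g^{m-1},\quad u_{xx}\in\overline\Gamma\quad\text{a.e. in }D,\qquad u=\varphi\quad\text{on }\partial D$$
has a unique solution in $C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$, and it satisfies \eqref{second}.
\end{corollary}

\begin{proof}
The trace is nonnegative on $\overline\Gamma$, so $\overline\Gamma\cap(-\overline\Gamma)$ is an invariant subspace of the traceless matrices. The orthogonal group acts irreducibly on these, and $\Gamma$ is not a half-space, so this subspace is zero. By compactness, $\max_i\lambda_i(M)\ge c|M|$ on $\overline\Gamma$. Hence $H_m(M+tI)\ge c\,t^{m-1}|M|$, which is \eqref{growth} with $p=m/(m-1)$. Apply Theorem \ref{main} (iii) with $f^p=g$.
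\end{proof}

This covers the $k$-Hessian equation $\sigma_k(u_{xx})=g^{k-1}$ for $2\le k\le d$. It also covers the $k$-Monge-Amp\`ere equations of \cite[Section 4]{Z3}, where $m=\binom dk$ and $1\le k\le d-1$.

\subsection{Optimality of the second derivative estimate}
The rate $1/\psi$ in the upper bound of \eqref{second} cannot be improved.

\begin{example}
Let $D$ be the ball $\{|x|^2<2x^d\}$. Let $U''=2^j$ on $[2^{-j},2^{-j}+4^{-j}]$ for $j\ge1$, and $U''=0$ elsewhere. Both $U'(t)$ and $tU''(t)$ are bounded, so $\varphi=U(|x|^2/2)$ is $C^{1,1}$. The convex function $v=U(x^d)$ equals $\varphi$ on $\partial D$ and solves $\sigma_k(v_{xx})=0$ for all $k\ge2$. We have $v_{x^dx^d}\ge c/\psi$ on open sets accumulating at the origin.
\end{example}

\section{The complex Monge-Amp\`ere equation in $C^{1,1}$ domains}\label{s4}

\subsection{Statement of the result}

\begin{theorem}\label{rough}
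For every sufficiently large $n$ there are a bounded domain $D=\{\rho<0\}\subset\mathbb C^{n+1}$ and a function $\varphi\in C^{1,1}(\bar D)$ with the following properties.
\begin{enumerate}
\item $\rho\in C^{1,1}(\mathbb C^{n+1})$, its complex Hessian is at least $I/2$ a.e., and its gradient does not vanish on $\partial D$.
\item The plurisubharmonic solution $v$ of the homogeneous complex Monge-Amp\`ere equation with boundary values $\varphi$ is not differentiable at some point of $D$.
\end{enumerate}
\end{theorem}

Here $v\in C(\bar D)$ is the largest plurisubharmonic function with boundary values $\varphi$. It exists as in Section \ref{s2}, with the barriers $\varphi\pm N\rho$.

\subsection{Proof of Theorem \ref{rough}}
We construct an analytic disc inside a real hyperplane that is tangent to $\partial D$ along the whole boundary of the disc. This boundary is a lacunary curve, in the spirit of Assouad's snowflake embeddings \cite{As}.

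Index the coordinates and the standard basis $e_j$ of $\mathbb C^n$ modulo $n$. Put
$$r_j=2^{-j/4},\qquad \Phi(\zeta)=\sum_{j\ge0}r_j\zeta^{2^j}e_j\quad(|\zeta|\le1),\qquad Z=\Phi(\{|\zeta|=1\}).$$
Let $d_Z$ be the distance to $Z$. Let $\mathcal C_K$ be the class of $C^{1,1}$ functions $u$ on $\mathbb C^n$ with $-KI\le u_{xx}\le KI$ and $u_{z\bar z}\ge I/2$ a.e.

\begin{lemma}\label{peak}
For large $n$ there is $K$ such that for every $y\in Z$ some $\rho_y\in\mathcal C_K$ vanishes at $y$ together with its gradient and satisfies $\rho_y(z)\le-|z-y|^2$ on $Z$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $n$ and $y$. Write $y=\Phi(\zeta_0)$ with $|\zeta_0|=1$, and put $l_j(\xi)=\bar\zeta_0^{\,2^j}\xi^j$. Fix a smooth $0\le\kappa\le1$ that is supported in $(-1/3,1/3)$ and equals $1$ on $[-1/4,1/4]$. Define $q(0)=0$ and
$$q(\xi)=\sum_{j\ge0}\kappa_j(\xi)\re\big(l_j(\xi)^2\big),\qquad
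\kappa_j(\xi)=\kappa\Big(\frac{j+4\log_2|\xi|}{n}\Big).$$
Near any $\xi\ne0$, the nonzero terms involve distinct coordinates. The first and second derivatives of $\kappa_j$ in unit directions are bounded by $C/(n|\xi|)$ and $C/(n|\xi|^2)$. Hence $|q|\le|\xi|^2$, $|q_x|\le C|\xi|$, and
$$\Big|q_{(\eta)(\eta)}(\xi)-2\sum_j\kappa_j(\xi)\re\big(l_j(\eta)^2\big)\Big|\le\frac Cn|\eta|^2.$$
The sum is a pluriharmonic quadratic form in $\eta$, bounded by $|\eta|^2$. So $q\in C^{1,1}$ and
\begin{equation}\label{qhess}
-CI\le q_{xx}\le CI,\qquad q_{z\bar z}\le(C/n)I.
\end{equation}

Now let $\xi=\Phi(\zeta_0e^{it})-y$ with $0<|t|\le\pi$. Choose $k\ge0$ with $\pi/2<2^k|t|\le\pi$. The numbers $c_j=r_j(e^{i2^jt}-1)$ satisfy
$$|c_j|\le\pi r_k2^{-|j-k|/4},\qquad |c_k|\ge\sqrt2\,r_k.$$
Summing over the indices congruent to $j$ modulo $n$, we get
$$l_j(\xi)=c_j+O(r_k2^{-n/8})\qquad\text{for }j\ge0,\ |j-k|\le n/2.$$
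For large $n$ it follows that $r_k\le|\xi|\le Cr_k$. Therefore $\kappa_j(\xi)=1$ if $|j-k|\le n/5$, and $\kappa_j(\xi)=0$ if $|j-k|\ge n/2$. Consequently
$$q(\xi)=\re\sum_{j\ge0}c_j^2+o(1)\,r_k^2\qquad\text{as }n\to\infty,$$
uniformly in $t$ and $y$. With $s_j=1-\cos2^jt$ we have $\re c_j^2=r_j^2(2s_j-s_{j+1})$. Since $r_j^2=\sqrt2\,r_{j+1}^2$ and $s_k\ge1$,
$$\re\sum_{j\ge0}c_j^2\ge(2-\sqrt2)\sum_{j\ge0}r_j^2s_j\ge(2-\sqrt2)\,r_k^2.$$
Thus for large $n$ we have $q(z-y)\ge c|z-y|^2$ on $Z$, with an absolute constant $c>0$. Take
$$\rho_y(z)=|z-y|^2-(2/c)\,q(z-y).$$
By \eqref{qhess}, it belongs to $\mathcal C_K$ when $n$ is large.
\end{proof}

\begin{lemma}\label{flat}
For such $n$ there is $\rho_1\in C^{1,1}(\mathbb C^n)$ with $(\rho_1)_{z\bar z}\ge I/2$ and $|\rho_1|\le Cd_Z^2$, which equals $K'|z|^2-K''$ for large $|z|$, where $K',K''>0$.
\end{lemma}

\begin{proof}
Let $y'\in Z$ be nearest to $z$. Taylor's formula at $y'$ gives
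$$\rho_y(z)\le-|y'-y|^2+K|y'-y|\,d_Z(z)+Kd_Z^2(z)\le K_1d_Z^2(z).$$
Define
$$\rho_0=\sup\{u\in\mathcal C_K:\ u\le K_1d_Z^2\}.$$
Since $\rho_0(z)\ge\rho_{y'}(z)$, we have $|\rho_0|\le Cd_Z^2$. As a supremum of members of $\mathcal C_K$, the function $\rho_0$ is quasi-convex, and $\rho_0-|z|^2/2$ is plurisubharmonic.

The function $d_Z^2-|z|^2$ is concave. So if $u_1$ and $u_2$ are admissible in the supremum, then so is
$$\tfrac12\big(u_1(z+\xi)+u_2(z-\xi)\big)-K_1|\xi|^2.$$
Hence $\rho_0(z+\xi)+\rho_0(z-\xi)-2\rho_0(z)\le2K_1|\xi|^2$, and $\rho_0\in C^{1,1}$.

Let $\rho_1$ be a regularized maximum of $\rho_0$ and $K'|z|^2-K''$. Choose $K'$ so that the quadratic dominates at infinity, and then $K''$ so that $\rho_1=\rho_0$ near $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
For $(z,w)\in\mathbb C^n\times\mathbb C$ put
$$\rho(z,w)=\rho_1(z)+|w-R|^2-R^2.$$
Take $R$ so large that $\{\rho_1<R^2\}$ is a ball and $\rho_1$ is quadratic near its boundary. Then $D=\{\rho<0\}$ is a bounded domain and (1) holds.

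Let $\tilde d$ be a regularized distance to $Z$ \cite[Chapter VI]{St}. It is comparable to $d_Z$, and $|\tilde d_x|\le C$ and $|\tilde d_{xx}|\le C/d_Z$ off $Z$. Hence $\tilde d^{\,2}\in C^{1,1}$. On $\partial D$ we have $2R\re w=\rho_1+|w|^2$, so for a suitable $C$,
$$2R|\re w|\le\varphi:=C\tilde d^{\,2}(z)+|w|^2\qquad\text{on }\partial D.$$
The left-hand side is plurisubharmonic, so $v\ge2R|\re w|$ in $D$.

The function $\rho_1\circ\Phi$ vanishes on the unit circle. It is subharmonic and nonconstant, because $\rho_1\circ\Phi-|\Phi|^2/2$ is subharmonic. Hence $(\Phi,0)$ maps the open unit disc into $D$. It maps the circle onto $Z\times\{0\}\subset\partial D$, where $\varphi=0$. Since $\Phi(0)=0$, the maximum principle gives $v(0,0)\le0$. Thus $v\ge2R|\re w|$ with equality at the interior point $(0,0)$, and $v$ is not differentiable there.
\end{proof}

\section{Equations without the symmetry assumption}\label{s5}

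\subsection{Statement of the result}
In this section points of $\mathbb R^3$ are written $(x,y,t)$, and $(r,\vartheta)$ are polar coordinates in the $(x,y)$-plane. For $M\in\mathbb S^3$, let $\lambda_1\le\lambda_2$ be the eigenvalues of its upper left $2\times2$ block. Put
$$\cP(M)=4\lambda_1+\lambda_2,\qquad F(M)=\min\{\cP(M),M_{33}\},\qquad\Gamma=\{F>0\}.$$
Assumption \ref{a1} holds, and $F$ is invariant under rotations about the $t$-axis. The trace is positive on $\Gamma$, so solutions are still subharmonic. We write $\cP[u]$ for $\cP$ applied to the Hessian of $u$. Let
$$D=\{\rho<0\},\qquad \rho=5y^2-x^2+r^4+t+t^2,\qquad f=100-52r^2.$$

\begin{theorem}\label{nosym}
The domain $D$ is bounded, real analytic and strictly $\Gamma$-convex, and $f>0$ on $\bar D$. There is $\varphi\in C^{1,1}(\bar D)$ for which the solution of \eqref{dp} is not in $C^{1,1}_{loc}(D)$.
\end{theorem}

\subsection{Proof of Theorem \ref{nosym}}

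\begin{proof}[Step 1. The data]\renewcommand{\qedsymbol}{}
The set $D$ is bounded. It is connected, since moving $y$ to $0$ and $t$ to $-1/2$ retracts it onto an interval. The critical values of $\rho$ are $-1/4$ and $-1/2$, so $\partial D$ is analytic. We have $\cP[\rho]\ge2$ and $\rho_{tt}=2$, so $D$ is strictly $\Gamma$-convex. On $\bar D$ we have $r^4-r^2\le1/4$, hence $f>0$.

The function $U=10r^2-r^4+50t^2$ satisfies $\cP[U]=f\le U_{tt}$, so it solves the equation. Define
$$\varphi=U+\frac{t^2}{r^2+t^2}\quad\text{on }\partial D\setminus\{0\},\qquad\varphi(0)=0.$$
Near the origin $\partial D$ is the graph of a smooth function $t=O(r^2)$. So $\varphi\in C^{1,1}(\partial D)$, and it has a $C^{1,1}$ extension to $\bar D$.

The functions $U+\epsilon+Kt^2$ with $K\ge0$ also solve the equation. For each $\epsilon>0$ they dominate $\varphi$ on $\partial D$ when $K$ is large. By comparison,
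\begin{equation}\label{slice}
v\ge U\ \text{in }D,\qquad v=U\ \text{on }D\cap\{t=0\}.
\end{equation}
\end{proof}

\begin{proof}[Step 2. A perturbation in the plane]\renewcommand{\qedsymbol}{}
For $r>0$, the planar Hessian of $U$ has the radial eigenvalue $20-12r^2$ and the larger angular eigenvalue $20-4r^2$. So $\cP$ is smooth near it, with linearization
$$L=4\partial_r^2+r^{-1}\partial_r+r^{-2}\partial_\vartheta^2.$$
Let
$$V=r^{-7/4}\cos4\vartheta-10,\qquad \Omega=\{|\vartheta|<\pi/8,\ V>0\}.$$
Then $LV=\frac32r^{-15/4}\cos4\vartheta>0$ on $\bar\Omega\setminus\{0\}$. In $\Omega$ we have $5y^2-x^2<-r^2/10$ and $r^2<1/10$, so $\Omega\times\{0\}\subset D$. Let $V_+$ equal $V$ in $\Omega$ and $0$ elsewhere.

Fix a smooth $\kappa\ge0$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For small $s>0$ put
$$Q=5y^2-\tfrac98x^2+9s^2,\qquad W=s^{-1/4}\kappa(x/s)V_++Ks^{-4}\max(Q,0).$$
Note that $\cP[Q]=1$, and that $Q>0$ for $|x|\le2s$. On $\Omega\cap\{s\le x\le2s\}$ the Hessian of the first term of $W$ is $O(s^{-4})$. Since $\cP$ is superadditive, we can fix $K$ independent of $s$ so that $\cP[W]\ge0$ on this set.

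At any point of the plane, $W$ is touched from below by the smooth function $W_0$ obtained by discarding those of its two terms that vanish at the point. We have $\cP[W_0]\ge0$ there, unless the point lies in $\Omega\cap\{x>2s\}$. On that set, $V$ has bounded derivatives and $LV$ has a positive lower bound. Consequently there is $\gamma_0(s)>0$ such that at every point
\begin{equation}\label{sub}
\cP[U+\gamma W_0]\ge f\qquad\text{for }0\le\gamma\le\gamma_0(s).
\end{equation}

On $\partial D\cap\{t=0\}$ we have $V_+=0$ and $5y^2\le x^2$, hence $Q\le9s^2-x^2/8$. It follows that $r^2W\le C_1$ on this set, with $C_1$ independent of $s$.
\end{proof}

\begin{proof}[Step 3. Subsolutions]
For $\tau>0$ take a smooth convex function $G$ with $G(t)=t^2$ for $|t|\le\tau$ and $0\le G\le\min(t^2,4\tau|t|)$. Set
$$\underline u=U+\frac{G(t)W}{2C_1}.$$
For fixed $s$ and small $\tau$, this is a viscosity subsolution in $D$. Indeed, it is touched from below at each point by $U+GW_0/(2C_1)$. That function satisfies \eqref{sub} there, and its second derivative in $t$ is at least $100\ge f$.

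By continuity, $(r^2+t^2)W\le2C_1$ on $\partial D\cap\{|t|\le t_0\}$ for some $t_0=t_0(s)>0$. So $\underline u\le\varphi$ on that part of $\partial D$. On the rest of $\partial D$ the same inequality holds once $\tau$ is small. By comparison, $v\ge\underline u$. For $(x,y)\in\Omega$ and $2s<x$ we conclude that
$$\liminf_{t\to0}\frac{(v-U)(x,y,t)}{t^2}\ge\frac{s^{-1/4}V(x,y)}{2C_1}.$$
Letting $s\to0$ shows that the limit is infinite. In view of \eqref{slice}, $v$ is not $C^{1,1}$ near any point of $\Omega\times\{0\}$.
\end{proof}

\end{document}
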